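# A maximum-principle proof of gradient Hölder regularity for parabolic equations with nonhomogeneous degeneracy or singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Fang–Zhang interior $C^{1,\alpha}$ estimate for $u_t=(|Du|^q+a(x,t)|Du|^s)\Delta_p^Nu$, in the full range $1<p<\infty$, $-1<q\le s<\infty$. The proof works directly with the viscosity solution. It consists of one two-point inequality, three explicit barriers and one iteration. The only result quoted is the theorem of sums.

## 1. The result

Let $Q_r=B_r\times(-r^2,0]\subset\mathbb R^n\times\mathbb R$. We study

$$u_t=\big(|Du|^q+a(x,t)|Du|^s\big)\Big(\Delta u+(p-2)\frac{\langle D^2u\,Du,Du\rangle}{|Du|^2}\Big)\quad\text{in }Q_1. \tag{1}$$

The last factor is denoted by $\Delta_p^Nu$.

We use the definition of solution in [FZ]. A continuous function $u$ is a *viscosity subsolution* if

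$$\liminf_{(x,t)\to(x_0,t_0),\ x\ne x_0}\Big(\varphi_t-\big(|D\varphi|^q+a|D\varphi|^s\big)\Delta_p^N\varphi\Big)\le0$$

whenever $\varphi\in C^2$, $u-\varphi$ has a local maximum at $(x_0,t_0)$, and $D\varphi(x,t)\neq0$ for $x\ne x_0$. It is a *solution* if $u$ and $-u$ are subsolutions. Any test function with $D\varphi(x_0,t_0)\ne0$ gives the usual pointwise inequality, since cutting off its Taylor remainder makes its gradient nonzero everywhere.

**Theorem 1.** *Let $1<p<\infty$ and $-1<q\le s<\infty$. Let $a\in C(Q_1)$ satisfy*

$$0<a^-\le a\le a^+,\qquad |a(x,t)-a(y,t)|\le A|x-y|^{1/2}.$$

*If $u$ is a bounded viscosity solution of (1), then $u$ is differentiable in $x$ on $Q_{1/2}$, and there*

$$|Du|\le C,\qquad |Du(x,t)-Du(y,t')|\le C\big(|x-y|+|t-t'|\big)^{\alpha},$$

$$|u(x,t)-u(x,t')|\le C|t-t'|^{\frac{1+\alpha}{2-\alpha q}}.$$

*Here $\alpha\in(0,1)$ satisfies $\alpha q<2$ and depends only on $n,p,q,s,a^\pm$. The constant $C$ depends also on $A$ and $\|u\|_{L^\infty(Q_1)}$.*

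This contains the main theorem of Fang and Zhang [FZ, Theorem 2.3]. They assume that $a\in C^1$ with $D_{x,t}a$ bounded, and they allow $\alpha$ to depend also on $\|D_{x,t}a\|_\infty$ and $\|u\|_\infty$.

### Previous proofs

Jin and Silvestre [JS] treated $u_t=\Delta_p^Nu$, and Imbert, Jin and Silvestre [IJS] treated $u_t=|Du|^q\Delta_p^Nu$. Fang and Zhang follow their scheme:

- They regularize the equation and prove a Lipschitz bound by two Ishii–Lions arguments.
- They differentiate the equation and apply the Krylov–Safonov weak Harnack inequality.
- They handle the nondegenerate case with Wang's small perturbation theorem [W].
- They remove the regularization using classical solvability, boundary estimates, stability and a comparison principle.

Bessa, da Silva and Sá give another proof, in [BSS1] for $q\ge0$ and in [BSS2] for $q<0$. They also allow a bounded source term, which we do not consider. They combine Ishii–Lions estimates with an improvement of flatness obtained by compactness, following [At, AR]. In the nondegenerate case they invoke the regularity theory of uniformly parabolic quasilinear equations.

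### What is new

Our proof uses no regularization, existence or uniqueness theorem, compactness of solutions, or Harnack inequality. It uses no regularity theorem for any equation, and it treats all $q,s$ at once. Two observations make this possible.

1. The difference of $u$ at two points, viewed as a function of their half-distance $r$ and midpoint $z$, satisfies a parabolic inequality that is uniformly elliptic in $(r,z)$ together. Hopf's boundary barrier at $r=0$ then lowers the Lipschitz constant, unless $u$ is nearly affine.
2. The same argument applies to $u-\xi\cdot x$. So one step, which shrinks a ball containing the values of $Du$, covers both the degenerate and the nondegenerate regime.

The other ideas are known. Doubling variables for regularity is due to Kruzhkov and to Ishii and Lions [IL]. Global moduli of continuity are treated as subsolutions in [AC, Li]. The splitting of matrices in Lemma 2 comes from the coupling of diffusions; see [PP]. Ishii–Lions estimates for $u-\xi\cdot x$ appear in [IS, At, AR, BSS2, GJS]. Intrinsic cylinders come from [DF]. The alternative "smaller gradient or nearly affine" is that of [JS, IJS], and the power barrier in Lemma 5 is adapted from [IJS]. Trapping a Lipschitz function between two cones is familiar from the infinity Laplacian [CE].

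### The one quoted result

**Theorem of sums** [CIL, Theorem 3.2]. *Let $v$ be continuous on an open subset of $\mathbb R^d$, and let $\varphi$ be $C^2$. Suppose that $v(P)-v(P')-\varphi(P,P')$ has a local maximum at $(P,P')$. Then for each $\varepsilon>0$ there are symmetric matrices $X,Y$ such that, at that point,*

$$(D_P\varphi,X)\in\bar J^{2,+}v(P),\quad(-D_{P'}\varphi,Y)\in\bar J^{2,-}v(P'),\quad\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\varphi+\varepsilon I.$$

Here $\bar J^{2,+}v(P)$ consists of the limits of gradient–Hessian pairs of $C^2$ functions touching $v$ from above at points tending to $P$. The set $\bar J^{2,-}v(P)$ is defined with touching from below.

### Conventions

A constant is *universal* if it depends only on $n,p,q,s,a^\pm$. In Sections 2–5, $C$ is universal. "Lipschitz" always means Lipschitz in $x$ at each fixed time. We write $K_r=\bar B_r\times[-r^2,0]$. For a matrix $X$ we write $X[f]=\langle Xf,f\rangle$, and $|X|$ is its Frobenius norm.

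Each barrier argument starts from a positive maximum on a compact set with a last time $t_*$. Adding a small positive multiple of $1/(t_*-t)$ to the barrier keeps the maximum positive and moves it to a time $t<t_*$. This term is positive, increasing and independent of the space variables, so it only strengthens the inequalities we use. We omit it and assume that the maximum occurs before $t_*$.

## 2. Rescaling around a ball of gradients

Put $g(\mu)=\mu^q+\mu^s$. A *frame* is a tuple $(x_0,t_0,R,\xi,\rho)$ with $R,\rho>0$, $\xi\in\mathbb R^n$ and

$$\xi=0\quad\text{or}\quad|\xi|\ge4\rho. \tag{2}$$

To a frame we attach

$$\mu=\max\{|\xi|,\rho\},\qquad T=\frac{R^2}{g(\mu)},\qquad\kappa=A\sqrt R.$$

We require its *cylinder* $\bar B_{3R}(x_0)\times[t_0-9T,t_0]$ to lie in $Q_1$. The *rescaling* of $u$ in this frame is

$$v(x,t)=\frac{u(x_0+Rx,\,t_0+Tt)-R\,\xi\cdot x}{\rho R},\qquad(x,t)\in K_3.$$

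The frame is *good* if $v$ is $1$-Lipschitz on $K_3$. Equivalently, $u-\xi\cdot x$ is $\rho$-Lipschitz on the cylinder.

Equation (1) becomes $v_t=\operatorname{tr}\big(M(x,t,Dv)D^2v\big)$, where

$$M(x,t,\eta)=\frac{|\zeta|^q+a(x_0+Rx,t_0+Tt)|\zeta|^s}{g(\mu)}\Big(I+(p-2)\frac{\zeta\otimes\zeta}{|\zeta|^2}\Big),\qquad\zeta=\xi+\rho\eta.$$

In both cases of (2), we have $\rho\le\mu$, and $|\eta|/4\le|\zeta|/\mu\le2$ for $|\eta|\le2$. Put $\gamma=\max\{0,-q\}<1$. It follows that

$$|M(x,t,\eta)|\le C|\eta|^{-\gamma}\qquad\text{for }0<|\eta|\le2. \tag{3}$$

It also follows that, for $\frac14\le|\eta|\le2$ and a universal $\lambda>0$,

$$M\ge2\lambda I,\qquad|D_\eta M|\le C,\qquad|M(x,t,\eta)-M(y,t,\eta)|\le C\kappa|x-y|^{1/2}. \tag{4}$$

From now on, $v$ denotes the rescaling of $u$ in some frame.

## 3. The two-point inequality

For $r\ge0$, $r+|z|\le3$ and $-9\le t\le0$, define the continuous function

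$$m(r,z,t)=\frac12\max_{|e|=1}\big(v(z+re,t)-v(z-re,t)\big).$$

For a function $\Phi(r,z,t)$, we write $D^2\Phi$ for its Hessian in the $n+1$ variables $(r,z)$.

**Lemma 2.** *Let $\Phi$ be smooth. Suppose that $m-\Phi$ has an interior local maximum at a point where $r>0$, $\frac12\le\Phi_r\le\frac32$ and $|D_z\Phi|\le\frac14$. Then at that point*

$$\Phi_t\le\operatorname{tr}(\mathcal B D^2\Phi)+C\Big(\frac{|D_z\Phi|^2}{r}+\kappa^2\Big) \tag{5}$$

*for some symmetric matrix $\mathcal B$ with $\Lambda^{-1}I\le\mathcal B\le\Lambda I$, where $\Lambda$ is universal.*

*Proof.* Call the point $(r,z,\hat t)$. Let $e$ attain the maximum defining $m$, and put $\hat x=z+re$, $\hat y=z-re$. With

$$\Psi(x,y,t)=2\Phi\Big(\frac{|x-y|}2,\frac{x+y}2,t\Big),$$

the function $v(x,t)-v(y,t)-\Psi(x,y,t)$ has a local maximum at $(\hat x,\hat y,\hat t)$. At this point set

$$\eta_1=D_x\Psi=\Phi_re+D_z\Phi,\qquad\eta_2=-D_y\Psi=\Phi_re-D_z\Phi,$$

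and let $M_1=M(\hat x,\hat t,\eta_1)$, $M_2=M(\hat y,\hat t,\eta_2)$. The segment $[\eta_1,\eta_2]$ lies in the annulus where (4) holds. Hence

$$|M_1-M_2|\le C\big(|D_z\Phi|+\kappa\sqrt r\big). \tag{6}$$

*Step 1: subtracting the equations.* We claim that, for any finite decompositions $M_1=\sum f_k\otimes f_k$ and $M_2=\sum f_k'\otimes f_k'$,

$$\Psi_t\le\sum_kD^2_{x,y}\Psi[(f_k,f_k')]. \tag{7}$$

To prove this, we may make the maximum strict by adding $|x-\hat x|^4+|y-\hat y|^4+(t-\hat t)^2$ to $\Psi$. Then, as $j\to\infty$,

$$v(x,t)-v(y,t')-\Psi(x,y,t)-j(t-t')^2$$

has local maxima at points $(x_j,t_j,y_j,t_j')\to(\hat x,\hat t,\hat y,\hat t)$. Apply the theorem of sums in $\mathbb R^{n+1}$ with $\varepsilon=1/j$. The spatial blocks $X_j,Y_j$ of the resulting matrices satisfy

$$\operatorname{diag}(X_j,-Y_j)\le D^2_{x,y}\Psi+I/j.$$

The spatial gradients tend to $\eta_1$ and $\eta_2$, near which $\zeta\neq0$ and $M$ is continuous. The equation therefore gives

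$$\Psi_t+2j(t_j-t_j')\le\operatorname{tr}(M_{1,j}X_j),\qquad2j(t_j-t_j')\ge\operatorname{tr}(M_{2,j}Y_j),$$

with coefficient matrices $M_{i,j}\to M_i$. The vectors $f_{k,j}=M_{1,j}^{1/2}M_1^{-1/2}f_k$ and $f'_{k,j}=M_{2,j}^{1/2}M_2^{-1/2}f'_k$ decompose $M_{1,j}$ and $M_{2,j}$. Subtracting,

$$\Psi_t\le\sum_k\big(X_j[f_{k,j}]-Y_j[f'_{k,j}]\big)\le\sum_k\big(D^2_{x,y}\Psi+I/j\big)[(f_{k,j},f'_{k,j})].$$

Letting $j\to\infty$ proves (7).

*Step 2: choosing the vectors.* Put

$$S_i=(M_i-\lambda\,e\otimes e)^{1/2}\ge\sqrt\lambda\,I,\qquad S=\frac{S_1+S_2}2,\qquad E=\frac{S_1-S_2}2.$$

We have $M_1-M_2=2(S_1E+ES_2)$. Taking the inner product with $E$ gives

$$4\sqrt\lambda\,|E|\le|M_1-M_2|. \tag{8}$$

For $c,d\in\mathbb R^n$, the chain rule gives

$$\tfrac12D^2_{x,y}\Psi[(c+d,c-d)]=D^2\Phi[(d\cdot e,c)]+\frac{\Phi_r}r\big(|d|^2-(d\cdot e)^2\big).$$

Use (7) with the pair $\sqrt\lambda\,(e,-e)$ and the $n$ pairs $(S_1e_k,S_2e_k)$, where $e_1,\dots,e_n$ is the standard basis. We obtain

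$$\Phi_t\le\operatorname{tr}(\mathcal BD^2\Phi)+\frac{\Phi_r}r|E|^2,$$

where

$$\mathcal B[(b,f)]=\lambda b^2+|bEe+Sf|^2\qquad\text{for }(b,f)\in\mathbb R\times\mathbb R^n.$$

By (3), $|S|+|E|\le C$. Also $\sqrt\lambda\,|f|\le|bEe+Sf|+C|b|$. Thus $\Lambda^{-1}I\le\mathcal B\le\Lambda I$ with $\Lambda$ universal. Now (6) and (8) give (5). ∎

## 4. Three barriers

### 4.1. Small oscillation gives small slope

**Lemma 3.** *There is a universal $\varepsilon_0\in(0,\frac18]$ with the following property. Suppose that $\kappa\le\varepsilon_0$, $\operatorname{osc}_{K_3}v\le\varepsilon_0$, and, for some $\sigma\ge0$,*

$$|v(x,t)-v(y,t)|\le8|x-y|+\sigma\quad\text{on }K_3.$$

*Then $|v(x,t)-v(y,t)|\le|x-y|+\sigma$ on $K_1$.*

*Proof.* Fix $(z_*,t_*)\in K_1$. On the set where $0\le r\le\frac14$, $|z-z_*|\le1$ and $t_*-1\le t\le t_*$, let

$$\Phi=\frac\sigma2+r-r^2+\varepsilon_0\big(|z-z_*|^2+t_*-t\big).$$

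Since $m\le\varepsilon_0$, and $m=0$ at $r=0$, we have $m\le\Phi$ on the sides and bottom of this set.

Suppose that $m-\Phi$ has a positive maximum. There, $m\le8r+\sigma/2$ forces $\varepsilon_0|z-z_*|^2\le8r$. Hence $|D_z\Phi|^2\le32\varepsilon_0r$. Also $\frac12\le\Phi_r\le1$ and $|D_z\Phi|\le\frac14$. Lemma 2 gives

$$-\varepsilon_0\le-2\Lambda^{-1}+C\varepsilon_0,$$

which is false for small universal $\varepsilon_0$.

Thus $m(r,z_*,t_*)\le r+\sigma/2$ for $r\le\frac14$. For larger $r$ this follows from $m\le\varepsilon_0$. ∎

The parameter $\sigma$ lets us apply the lemma before we know that $u$ is Lipschitz. Write $Z_d=\bar B_d\times[-d,0]$.

**Corollary 4.** *The function $u$ is $L_0$-Lipschitz on $Z_{3/4}$, where $L_0$ depends only on $n,p,q,s,a^\pm,A$ and $\|u\|_\infty$.*

*Proof.* Fix $\sigma>0$. For $d<1$, let $\mathcal S(L,d)$ be the statement

$$|u(x,t)-u(y,t)|\le L|x-y|+\sigma\quad\text{on }Z_d.$$

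Put $\omega=1+2\|u\|_\infty$. For $L\ge1$, consider frames with $\xi=0$, $\rho=L$ and $R=\omega/(\varepsilon_0L)$. Their rescalings have oscillation at most $\varepsilon_0$. Since $g(L)\ge1/L$, we have $3R+9T\le C_1/L$, where $C_1=3\omega/\varepsilon_0+9\omega^2/\varepsilon_0^2$. Choose $L_0\ge16C_1$ so large that $\kappa\le\varepsilon_0$ whenever $L\ge L_0$. For such $L$,

$$\mathcal S(8L,d)\ \Longrightarrow\ \mathcal S(L,d-C_1/L). \tag{9}$$

Indeed, take $(x,t),(y,t)\in Z_{d-C_1/L}$. If $|x-y|\le R$, apply Lemma 3 in the frame $(y,t,R,0,L)$, whose cylinder lies in $Z_d$, with $\sigma/(LR)$ in place of $\sigma$. If $|x-y|>R$, then $L|x-y|\ge\omega$ and there is nothing to prove.

By uniform continuity, $\mathcal S(8^JL_0,\frac78)$ holds for some $J$. Apply (9) $J$ times. The total loss in $d$ is at most $2C_1/L_0\le\frac18$, so $\mathcal S(L_0,\frac34)$ holds. Since $L_0$ does not depend on $\sigma$, we can let $\sigma\to0$. ∎

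### 4.2. Control in time

Let

$$\beta=\frac3{1-\gamma}\ge3,\qquad H(x)=\frac{|x|^\beta+\beta-1}{\beta}.$$

Then $H\in C^2$, $H(x)\ge|x|$ and $|DH(x)|=|x|^{\beta-1}$.

**Lemma 5.** *In a good frame, for $|y|\le1$, $|x-y|\le2$ and $-1\le t'\le t\le0$,*

$$|v(x,t)-v(y,t')|\le H(x-y)+C(t-t').$$

*Proof.* Fix $y,t'$ and a constant $C_0>0$. Suppose that

$$v(x,t)-v(y,t')-H(x-y)-C_0(t-t')$$

has a positive maximum on $\bar B_2(y)\times[t',0]$. Since $v$ is $1$-Lipschitz, the maximum occurs at a time $t>t'$. It also occurs where $|x-y|\le1$, because the radial slope of $H$ exceeds $1$ outside the unit ball.

The corresponding test function for $u$ has gradient $\xi+\rho DH(x-y)$. This is nonzero at the maximum point unless $\xi=0$ and $x=y$. In that case it is nonzero for all $x\neq y$. So the definition of subsolution applies in either case.

By (3), at all nearby points with $x\ne y$,

$$\big|\operatorname{tr}\big(M(x,t,DH)D^2H\big)\big|\le C|x-y|^{\beta-2-\gamma(\beta-1)}=C|x-y|^{1+\gamma}.$$

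Hence $C_0\le C$. A larger universal $C_0$ therefore gives the upper bound. The lower bound follows by replacing $(u,\xi)$ with $(-u,-\xi)$. ∎

### 4.3. A Hopf lemma for the Lipschitz constant

In a good frame, $m\le r$, with equality at $r=0$. We show that a gap at one interior point gives a slope less than $1$ at $r=0$.

**Lemma 6.** *For each $h\in(0,1]$ there is $\delta\in(0,\frac12)$, depending only on $h$ and universal constants, with the following property. If the frame is good, $\kappa\le\delta$ and*

$$m(1,0,-h^2)\le1-h^2, \tag{10}$$

*then $v$ is $(1-\delta)$-Lipschitz on $K_\tau$, where $\tau=h^2/8$.*

*Proof.* Fix $(z_*,t_*)\in K_\tau$. Let $\ell$ be the affine function with $\ell(-h^2)=\tau^2$ and $\ell(t_*)=1$. Then $0<\ell'\le2/h^2$. Define

$$w=\frac{(r-1)^2+|z-z_*|^2}{\ell(t)},\qquad\Omega=\{-h^2\le t\le t_*,\ w\le1\}.$$

Thus $\Omega$ is an expanding ball in the variables $(r,z)$, which reaches $r=0$ at time $t_*$. On $\Omega$ we have $r+|z|\le1+\sqrt2+\tau<3$, and

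$$|z-z_*|^2\le1-(1-r)^2\le2r. \tag{11}$$

Take Hopf's barrier

$$\psi=\mathrm e^{-\Gamma t}\big(\mathrm e^{-Nw}-\mathrm e^{-N}\big).$$

If $\Lambda^{-1}I\le\mathcal B\le\Lambda I$, differentiation gives, on $\Omega$,

$$\mathrm e^{\Gamma t}\big(\operatorname{tr}(\mathcal BD^2\psi)-\psi_t\big)\ge\Gamma\big(\mathrm e^{-Nw}-\mathrm e^{-N}\big)+\frac{N\mathrm e^{-Nw}}{\ell}\Big(\frac{4Nw}\Lambda-2(n+1)\Lambda-\frac2{h^2}\Big).$$

Choose $N\ge1$ so that the last bracket is at least $1$ for $w\ge\frac12$. Then, using $\ell\ge\tau^2$, choose $\Gamma>0$ so large that the right side is at least $\mathrm e^{-N}$ for $w\le\frac12$. Since $\ell\le1$ and $t\le0$, we get

$$\operatorname{tr}(\mathcal BD^2\psi)-\psi_t\ge\mathrm e^{-N}\quad\text{on }\Omega. \tag{12}$$

The constants $N$ and $\Gamma$, and the constants $C_h$ below, depend only on $h$ and universal constants. On $\Omega$ we have $|\psi|+|\psi_r|\le C_h$ and $|D_z\psi|\le C_h|z-z_*|$. By (11),

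$$|D_z\psi|^2\le C_hr. \tag{13}$$

We claim that $m\le\Phi:=r-\varepsilon\psi$ on $\Omega$, provided that $\varepsilon=\varepsilon(h)\in(0,\frac12)$ is small and $\kappa\le\varepsilon$.

On the side $w=1$, we have $\Phi=r\ge m$. On the bottom $t=-h^2$, we have $|r-1|\le\tau$ and $|z|\le2\tau$. As $m$ has Lipschitz constant at most $1$ in each of $r$ and $z$, (10) gives

$$m-r\le-h^2+4\tau=-h^2/2.$$

So $m\le\Phi$ on the bottom for small $\varepsilon$.

For small $\varepsilon$, Lemma 2 applies at any positive maximum of $m-\Phi$. Together with (12) and (13), it gives

$$\varepsilon\,\mathrm e^{-N}\le C_h\varepsilon^2+C\kappa^2\le(C_h+C)\varepsilon^2.$$

This is false for small $\varepsilon$, which proves the claim.

Put $\delta=\varepsilon\,\mathrm e^{-N}$. For $0\le r\le1$, the claim yields

$$m(r,z_*,t_*)\le r-\delta\big(\mathrm e^{N(2r-r^2)}-1\big)\le(1-\delta)r.$$

Since $(z_*,t_*)\in K_\tau$ was arbitrary, the lemma follows. ∎

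## 5. Shrinking the ball of gradients

Fix a universal $G\ge1$ such that $G^{-2}\le g(\mu')/g(\mu)\le G^2$ whenever $\frac12\le\mu'/\mu\le2$.

**Proposition 7.** *There are universal $\kappa_0,\delta,\theta\in(0,\frac12)$ with the following property. If $(x_0,t_0,R,\xi,\rho)$ is a good frame with $\kappa\le\kappa_0$, then there is a good frame $(x_0,t_0,\theta R,\xi',\rho')$ with*

$$\rho'\le(1-\delta)\rho,\qquad|\xi'-\xi|\le\rho,\qquad\frac{\theta^2}{G^2}\le\frac{T'}T\le\frac12.$$

*Proof.* The new pair $(\xi',\rho')$ will be either $(\xi,(1-\delta)\rho)$ or $(\xi+\rho e,\rho/4)$ with $|e|=1$. Both choices preserve (2), and both give $\frac12\le\mu'/\mu\le2$.

For either choice and $0<b\le1/G$, the frame $(x_0,t_0,bR,\xi',\rho')$ has $b^2G^{-2}\le T'/T\le b^2G^2$. Its rescaling is

$$v'(x,t)=\frac{\rho\,v(bx,T't/T)-b(\xi'-\xi)\cdot x}{b\rho'}. \tag{14}$$

On $K_3$, this involves only the values of $v$ on $K_{3Gb}$.

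A universal $h\in(0,1]$ will be fixed in Case 2, independently of $\delta$. Take $\delta$ from Lemma 6, and set

$$\kappa_0=\min\{\delta,\varepsilon_0\},\qquad\theta=\frac{h^2}{24G}.$$

With $b=\theta$, the stated bounds on $T'/T$ hold. It remains to show that one of the two frames is good.

*Case 1: (10) holds.* By Lemma 6, $v$ is $(1-\delta)$-Lipschitz on $K_{h^2/8}=K_{3G\theta}$. So the frame with $(\xi',\rho')=(\xi,(1-\delta)\rho)$ is good.

*Case 2: (10) fails.* Then there is a unit vector $e$ with

$$v(e,-h^2)-v(-e,-h^2)>2-2h^2.$$

By Taylor's formula, $H(x\pm e)\le1\pm e\cdot x+C|x|^2$ for $|x|\le1$. Apply Lemma 5 with $y=\pm e$ and $t'=-h^2$. For $(x,t)\in K_h$, it gives

$$v(e,-h^2)-1-Ch^2\le v(x,t)-e\cdot x\le v(-e,-h^2)+1+Ch^2.$$

Hence $\operatorname{osc}_{K_h}(v-e\cdot x)\le C_2h^2$, where $C_2\ge1$ is universal and independent of $h$.

Take $(\xi',\rho')=(\xi+\rho e,\rho/4)$ and $b=h/(3G)$ in (14). On $K_3$, the function $v'$ is $8$-Lipschitz and has oscillation at most $4C_2h^2/b=12GC_2h$. Now fix $h=\varepsilon_0/(12GC_2)$. Lemma 3 with $\sigma=0$ shows that $v'$ is $1$-Lipschitz on $K_1$. Since $\theta\le b/3$, the frame $(x_0,t_0,\theta R,\xi',\rho')$ is good. ∎

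## 6. Proof of Theorem 1

Constants $C$ may now depend also on $A$ and $\|u\|_\infty$.

Fix $(x_0,t_0)\in Q_{1/2}$. Choose $R_0>0$, independent of this point, so small that $A\sqrt{R_0}\le\kappa_0$ and the cylinder of $(x_0,t_0,R_0,0,L_0)$ lies in $Z_{3/4}$. By Corollary 4, this frame is good.

Iterating Proposition 7 gives good frames $(x_0,t_0,R_k,\xi_k,\rho_k)$ with $R_k=\theta^kR_0$ and $T_k\downarrow0$. Put $\nu=\theta^2/G^2$, and define the universal exponent $\alpha_0\in(0,1)$ by $\nu^{\alpha_0}=1-\delta$. Then

$$\rho_k\le L_0\nu^{k\alpha_0},\qquad|\xi_{k+1}-\xi_k|\le\rho_k,\qquad R_k\ge\nu^kR_0,\qquad T_k\ge\nu^kT_0. \tag{15}$$

In particular, $\xi_k$ converges and $\mu_k\le L_0/\delta$.

**The gradient.** The function $u(\cdot,t_0)-\xi_k\cdot x$ is $\rho_k$-Lipschitz near $x_0$, and $\rho_k\to0$. So $u(\cdot,t_0)$ is differentiable at $x_0$, with gradient $\lim\xi_k$. Thus $Du$ exists throughout $Q_{1/2}$, and $|Du|\le L_0$.

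Let $(x,t)\in Q_{1/2}$ with $t\le t_0$. Put $d=|x-x_0|+t_0-t$ and $c=\min\{R_0,T_0\}$. If $c\nu^{k+1}<d\le c\nu^k$ for some $k\ge0$, then $|x-x_0|\le R_k$ and $t_0-t\le T_k$. Both $Du(x,t)$ and $Du(x_0,t_0)$ then lie in $\bar B_{\rho_k}(\xi_k)$. Therefore

$$|Du(x,t)-Du(x_0,t_0)|\le2\rho_k\le Cd^{\alpha_0}.$$

For $d>c$, the bound $Cd^{\alpha_0}$ follows from $|Du|\le L_0$.

**The time estimate.** Suppose that $T_{k+1}<t_0-t\le T_k$. Lemma 5 in the $k$-th frame, with $x=y=0$, gives

$$|u(x_0,t_0)-u(x_0,t)|^2\le C\rho_k^2R_k^2=C\rho_k^2\,g(\mu_k)\,T_k.$$

Since $q,s>-1$, we have $\rho_kg(\mu_k)\le\mu_k^{1+q}+\mu_k^{1+s}\le C$. By (15), $\rho_k\le CT_k^{\alpha_0}$. Also $T_k\le T_{k+1}/\nu\le(t_0-t)/\nu$. Hence

$$|u(x_0,t_0)-u(x_0,t)|\le C(t_0-t)^{(1+\alpha_0)/2}.$$

For $t_0-t>T_0$, this follows from the boundedness of $u$.

Finally, $\frac{1+\alpha}{2-\alpha q}\to\frac12$ as $\alpha\to0$. So we can choose a universal $\alpha\in(0,\alpha_0]$ with

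$$\alpha q<2,\qquad\frac{1+\alpha}{2-\alpha q}\le\frac{1+\alpha_0}2.$$

All the estimates of Theorem 1 follow. ∎
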